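# Xenophobic Dark Matter Beyond the Isotope Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isospin violation can weaken xenon experiments relative to germanium, argon, fluorine and silicon experiments by factors of at most 20–170, because xenon has several abundant isotopes. We show that this limit depends on the scattering amplitude being a sum over nucleons. We find the maximal suppression in closed form when one non-additive term is present, and show that coherent elastic scattering in general has no such limit. We then give a model in which a contact interaction cancels against double exchange of a dark photon with mass near 100 MeV. For 8 GeV dark matter, the cancellation holds across the xenon isotopes and over the whole recoil spectrum. Using measured charge radii and a liquid-drop estimate of the nuclear matrix elements, we find suppression factors from $4\times10^3$ to $4\times10^4$, about 150–450 times the isotope limit.

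## I. Introduction

Xenon detectors now dominate the search for spin-independent scattering of dark matter heavier than about 5 GeV, and they have begun to see solar neutrinos [1]. The prospects for other targets therefore depend on how strongly a null result in xenon constrains them.

The standard answer comes from isospin-violating dark matter (IVDM) [2,3]. Proton and neutron amplitudes can cancel in xenon, but only for one isotope at a time. Feng, Kumar and Sanford [4] expressed the consequence through the ratio

$$R[Z,\mathrm{Xe}]=\sigma_N^Z/\sigma_N^{\rm Xe}$$

of the normalized-to-nucleon cross sections that two experiments would report. Its maximum is about 22 for germanium and 170 for silicon [3,4].

This limit has survived closer study. Cirigliano *et al.* included chiral two-body currents, modeled as proportional to $A$ at zero momentum transfer. They found that the xenophobic point moves, while the optimal silicon-to-xenon ratio changes only by a factor of order one [5]. Neutron skins and other operators have also been examined [6]. Larger differences between targets are known to arise from spin- or velocity-dependent operators, exothermic kinematics and resonances [7]. Here we keep the setting of Ref. [4]: elastic, coherent, spin-independent scattering, with an ordinary recoil spectrum in the targets that see a signal.

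We relax only the assumption that the amplitude is additive in the nucleons. Amplitudes proportional to $Z^2$ are well known. Batell, Pospelov and Ritz derived one from double dark photon exchange [8], and Weiner and Yavin derived one from two-photon exchange [9]. The work closest to ours is that of Frandsen *et al.*, who noted that the two-photon amplitude interferes destructively with an additive one [10]. There the two form factors are very different, so the cancellation occurs near a single recoil energy. We will see that it can instead be made to hold for all isotopes and all accessible recoil energies together.

In Sec. II we treat general non-additive couplings and give two exact examples. In Sec. III we construct a model at the benchmark mass of Ref. [4], $m_X=8$ GeV, and estimate its residual xenon signal. Our conclusions are in Sec. IV.

## II. General Non-Additive Couplings

### A. The Case for Non-Additive Interactions

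An additive amplitude $f_pZ+f_nN$ distinguishes elements only through $N/Z$, which varies little across the periodic table. It can cancel in xenon only if $f_n$ is comparable to $f_p$, and it then inherits the 2.8% spread in neutron number of natural xenon.

An amplitude $Z(1-Z/54)$ has neither drawback. It vanishes for every xenon isotope and is large for light nuclei. A physical $Z^2$ term also depends on the nuclear size, but the xenon charge radii have a spread of only 0.12%. Most of that spread is linear in $N$, and a small $f_n$ removes it. Table I lists the data we use.

**Table I.** Natural abundances, rms charge radii [11] and mass excesses [12] of xenon.

| $A$ | $\eta$ (%) | $r$ (fm) | Mass excess (MeV) |
|---|---|---|---|
| 124 | 0.095 | 4.7661 | −87.667 |
| 126 | 0.089 | 4.7722 | −89.146 |
| 128 | 1.910 | 4.7774 | −89.860 |
| 129 | 26.401 | 4.7775 | −88.696 |
| 130 | 4.071 | 4.7818 | −89.880 |
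| 131 | 21.232 | 4.7808 | −88.414 |
| 132 | 26.909 | 4.7859 | −89.279 |
| 134 | 10.436 | 4.7899 | −88.126 |
| 136 | 8.857 | 4.7964 | −86.429 |

### B. Direct Detection

We write the Fourier transform of the dark matter–nucleus potential as

$$\mathcal M(q)=f_pZF_p(q)+f_nNF_n(q)+g\,W(q),\tag{1}$$

where $W$ is non-additive. The nuclear cross section at $q=0$ is $\mu_A^2\mathcal M^2/\pi$. At momentum transfer $q$, the normalized-to-nucleon cross section is

$$\sigma_N^Z(q)=\frac{\mu_p^2}{\pi}\,\frac{\langle\mathcal M^2\rangle}{\langle A^2F^2\rangle}.\tag{2}$$

Here $\mu_A$ and $\mu_p$ are the reduced masses, $F$ is the usual form factor, and brackets denote an average over isotopes. We neglect the small isotope dependence of kinematic factors.

An experiment reports an average of Eq. (2) over $q$, with non-negative weights set by the halo and the detector. A bound that holds at every accessible $q$ therefore holds for any such weights.

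We first maximize $R$ at $q=0$. The neutron number of xenon has mean $\bar N=77.39$ and standard deviation $s_N=2.147$. A least-squares fit over the xenon isotopes, weighted by abundance, gives

$$W=\bar W+W'(N-\bar N)+w,\qquad \langle w\rangle=\langle Nw\rangle=0,\qquad s_w^2\equiv\langle w^2\rangle .$$

Define $b_0=54f_p+\bar Nf_n+g\bar W$ and $b_1=f_n+gW'$. For xenon,

$$\langle\mathcal M^2\rangle=b_0^2+b_1^2s_N^2+g^2s_w^2 .\tag{3}$$

For a target isotope $(Z,N)$ with non-additive charge $W_T$, the same variables give

$$\mathcal M=\frac{Z}{54}b_0+d\,b_1+\Delta\,g,\qquad d=N-\frac{Z}{54}\bar N,\qquad \Delta=W_T-\frac{Z}{54}\bar W-W'd .$$

The parameters $b_0$, $b_1$ and $g$ are independent, so the Cauchy–Schwarz inequality is saturated and

$$R_{\max}[Z,\mathrm{Xe}]=\frac{\langle A^2\rangle_{\rm Xe}}{A^2}\left[\left(\frac{Z}{54}\right)^2+\frac{d^2}{s_N^2}+\frac{\Delta^2}{s_w^2}\right].\tag{4}$$

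The first two terms are the isotope limit. They give 88 for $^{19}$F, 177 for $^{28}$Si and 35 for $^{40}$Ar. The third term compares the non-additivity of $W$ between elements with its irregularity among the xenon isotopes. A two-body term proportional to $A$ merely shifts $f_p$ and $f_n$, which explains the finding of Ref. [5].

### C. Two Exact Examples

**Nuclear mass.** The third term in Eq. (4) can be evaluated without any nuclear model if dark matter couples to conserved charges. Take asymmetric dark matter with vector couplings to quarks and a coupling $\bar XX\,\theta^\mu{}_\mu$ to the trace of the stress tensor. At $q=0$ and zero velocity, these couplings measure $Z$, $N$ and the nuclear mass exactly. The role of the binding energy in such couplings is familiar from Ref. [13].

After absorbing additive pieces, we may take $W$ to be the mass excess. Electron binding changes $\Delta$ by less than 0.1 MeV. Table I gives

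$$\bar W=-88.60\ \text{MeV},\qquad W'=0.238\ \text{MeV},\qquad s_w=0.641\ \text{MeV}.$$

The mass excesses of $^{19}$F and $^{74}$Ge are $-1.487$ and $-73.422$ MeV, so $\Delta=14.0$ and $-20.0$ MeV. Equation (4) then gives $R_{\max}=2.3\times10^4$ and $3.1\times10^3$, against additive maxima of 88 and 11.

Contact operators alone can thus exceed the isotope limit more than 250-fold. This example cancels the nuclear mass to five parts in $10^6$, however, and form factors spoil it unless $q$ is very small.

**Absence of a general limit.** Suppose that the coupling to each nucleon depends on a field of range $\ell$ sourced by the protons:

$$V(\mathbf x)=f\sum_{i=1}^A\delta^3(\mathbf x-\mathbf r_i)\Big[1-\frac1{54}\sum_{j\in p}e^{-r_{ij}^2/\ell^2}\Big].\tag{5}$$

The Born scattering operator is

$$f\Big(1-\frac Z{54}\Big)\sum_ie^{i\mathbf q\cdot\mathbf r_i}+E,\qquad E=\frac f{54}\sum_i\sum_{j\in p}e^{i\mathbf q\cdot\mathbf r_i}\big(1-e^{-r_{ij}^2/\ell^2}\big).$$

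Let $L^4$ be the ground-state expectation value of $r_{ij}^4$, averaged over the $AZ$ pairs. For xenon, $L\approx7.5$ fm. The bound $0\le1-e^{-y}\le y$, the triangle inequality and concavity of the square root give

$$\big\|E|0\rangle\big\|\le\frac{|f|}{54\,\ell^2}\sum_{i,j}\langle0|r_{ij}^4|0\rangle^{1/2}\le|f|A\,\frac Z{54}\,\frac{L^2}{\ell^2}.\tag{6}$$

Every xenon amplitude is therefore at most $|f|AL^2/\ell^2$, for any isotope, wave function and momentum transfer. Every other element has the standard amplitude times $1-Z/54$, up to a correction of the same order. Hence $R$ grows at least as fast as $\ell^4$, at any dark matter mass.

The isotopic composition of xenon thus places no general limit on xenophobia. We do not claim a viable realization of Eq. (5), since mediators of long range are tightly constrained. We turn instead to a model with a mediator in an allowed region.

## III. Xenophobic Dark Matter from Double Exchange

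### A. The Model

Take two Dirac fermions $\chi_\pm$ with a common mass $M$ and charges $\pm1$ under a dark $U(1)$ of strength $\alpha_D$. A scalar $\Phi$ of charge 2 breaks the symmetry:

$$\mathcal L\supset\sum_\pm\bar\chi_\pm(i\gamma^\mu D_\mu-M)\chi_\pm+(y\,\Phi\,\bar\chi_+\chi_-+\text{h.c.})+\epsilon eA'_\mu J^\mu_{\rm em}.\tag{7}$$

The mass eigenstates $(\chi_+\pm\chi_-)/\sqrt2$ are split by $\delta=2y\langle\Phi\rangle$. The dark photon, of mass $m_V$, only converts one into the other, as in inelastic dark matter [14]. We take $\delta\approx30$ MeV, so real transitions are forbidden.

The lighter state $X$ is the dark matter, and we take its abundance to be asymmetric. The conserved $\chi$-number current also couples to quarks through the vector operator $\mathcal O_D$ of Ref. [4], which supplies $f_p$ and $f_n$.

Dark photon exchange contributes to elastic scattering at second order [8]. Define

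$$\hat\phi(\mathbf x)=\int d^3y\,\hat\rho(\mathbf y)\,Y(\mathbf x-\mathbf y),\qquad Y(\mathbf x)=\frac{e^{-m_Vx}}{x},$$

where $\hat\rho$ is the nuclear charge density. Summing over intermediate nuclear states of excitation energy $\omega_n$ gives

$$V_2(\mathbf x)=-\epsilon^2\alpha\alpha_D\sum_n\frac{|\langle n|\hat\phi(\mathbf x)|0\rangle|^2}{\delta+\omega_n}.\tag{8}$$

We now use the identity

$$\int d^3x\,Y(\mathbf x-\mathbf y)Y(\mathbf x-\mathbf y')=\frac{2\pi}{m_V}e^{-m_V|\mathbf y-\mathbf y'|}.$$

The amplitude takes the form of Eq. (1) with $g=-\kappa$, where

$$\kappa=\frac{2\pi\epsilon^2\alpha\alpha_D}{m_V\delta},\qquad W(0)=Z(t+p),\qquad t=\frac1Z\iint\rho(\mathbf y)\rho(\mathbf y')\,e^{-m_V|\mathbf y-\mathbf y'|}.\tag{9}$$

The term $t$ comes from the nuclear ground state. Excited states give

$$p=\frac{4m_V}{\pi}\int_0^\infty\frac{k^2\,dk}{(k^2+m_V^2)^2}\;\frac1Z\sum_{n\ne0}\frac{\delta}{\delta+\omega_n}|\langle n|\hat\rho(\mathbf k)|0\rangle|^2 .$$

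The weight in $k$ integrates to one, and the last factor is less than the Coulomb sum, which saturates at one. Pauli blocking reduces it at small $k$ and the energy denominator at large $k$, so $p$ is a few tenths at most.

In a Fermi gas, $p$ depends on the nucleus only through the proton Fermi momentum, which is the same within 10% for our targets. It is then nearly additive and can be absorbed in $f_p$. Low-lying collective states are the exception, and we include them below as surface deformations.

We model the nucleus as a uniform sphere of radius $R_0=\sqrt{5/3}\,r$, with $r$ the measured charge radius. Let $a=m_VR_0$. Averaging over the distance $zR_0$ between two points in the sphere gives $t=Zh(a)$, with

$$\begin{aligned}h(a)&=3\int_0^2dz\,z^2\Big(1-\frac{3z}4+\frac{z^3}{16}\Big)e^{-az}\\&=\frac{3}{2a^6}\Big[4a^3-9a^2+15-3(1+a)(2a^2+5a+5)e^{-2a}\Big].\end{aligned}\tag{10}$$

For xenon $R_0=6.18$ fm, and we will need $a\approx3$. At this value,

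$$h=0.0841,\qquad t_{\rm Xe}=4.54,\qquad \gamma\equiv-\frac{d\ln h}{d\ln a}=1.93 .$$

### B. The Cancellation in Xenon

We choose $f_p$ to cancel the mean xenon amplitude, $m_V$ to cancel its slope in $q^2$, and $f_n$ to cancel its slope in $N$. We measure what remains by

$$\xi^2(q)\equiv\frac{\langle\mathcal M^2\rangle_{\rm Xe}}{(54\,\kappa\,t_{\rm Xe})^2}=\xi_0^2+\xi_1^2+\xi_2^2+\xi_Q^2 .\tag{11}$$

As in Eq. (3), $\xi_0$, $\xi_1$ and $\xi_2$ are the isotope mean, the part linear in $N$ and the irregular remainder. The term $\xi_Q$ is quadrupole scattering.

For $m_X=8$ GeV and speeds up to 800 km/s, we have $q\le q_{\max}\approx40$ MeV. With $u=qR_0$, this means $u^2\le1.57$ and $F\ge0.85$. We estimate each term over this entire range.

**Recoil energy dependence.** In units of $1/m_V$, the field of the sphere is proportional to

$$\psi(x)=\begin{cases}1-(1+a)e^{-a}\sinh x/x,&x<a,\\(a\cosh a-\sinh a)\,e^{-x}/x,&x>a.\end{cases}$$

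The second-order form factor $G$ is the normalized Fourier transform of $\psi^2$. At $a=3$, the integrals $\int_0^\infty x^{n+2}\psi^2dx$ equal 3.406, 18.96, 157.7 and 1836 for $n=0,2,4,6$.

The second, fourth and sixth moments of $\psi^2$, in units of $R_0$, are therefore 0.6186, 0.572 and 0.740. Those of the sphere are $3/5$, $3/7$ and $1/3$. Expanding both form factors gives

$$G-F=-3.1\times10^{-3}u^2+1.19\times10^{-3}u^4-8\times10^{-5}u^6+\dots\tag{12}$$

The two nearly agree because the finite range broadens the profile while squaring narrows it.

The coefficient of $u^2$ is adjustable, since the second moment falls to 0.605 at $a=3.2$. The best choice is $a\approx3.1$, or $m_V\approx100$ MeV. A parabola $bs^2$ on $[0,s_0]$ differs from its best linear approximation by at most $bs_0^2/8$, so

$$|\xi_0|\lesssim1.19\times10^{-3}\times\frac{1.57^2}{8}=3.7\times10^{-4}.$$

The $u^6$ term reduces this slightly. Surface diffuseness, the neutron skin and the term $p$ shift the second moments, which changes the best value of $m_V$. To cover their effect on the fourth moment we allow a factor of about three, and adopt $\xi_0=1.2\times10^{-3}$.

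**Irregular isotope dependence.** The weighted linear fit to the radii in Table I is

$$r=\big[4.7836+0.00262\,(N-\bar N)\big]\ \text{fm},$$

with an rms residual of 0.0011 fm. This is a fraction $2.3\times10^{-4}$ of $r$. Multiplying by $\gamma$, it contributes $4.4\times10^{-4}$ to $\xi_2$.

The shape can also vary at fixed $r$. Consider a volume-preserving surface deformation $R_0\beta Y_{l0}$ with $l\ge2$. The second variation of Eq. (9) is

$$\delta h=\frac{9\beta^2}{8\pi}(K_l-K_1),\qquad K_l=\int_0^2dz\,z\,e^{-az}P_l(1-z^2/2).$$

The term $K_l$ is the self-interaction of the displaced surface layer. The other term is independent of $l$, and is fixed by requiring that a translation have no effect.

The deformation also raises $r^2$ by a fraction $5\beta^2/4\pi$. Rescaling to restore $r$ gives

$$\delta\ln t=c_l\beta^2,\qquad c_l=\frac{5\gamma}{8\pi}-\frac{9(K_1-K_l)}{8\pi h}.\tag{13}$$

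We have $K_l\ge0$ because the kernel is positive definite. We also have $K_l\le K_1=0.078$, because a sphere maximizes $t$ at fixed volume. Hence $0.05\le c_l\le0.39$ for every multipole, and $c_2=0.26$.

We allow an irregular variation in the total $\beta^2$ of 0.005 rms. This is generous: at fixed volume it would by itself make the radii four times more irregular than they are measured to be. Adding it linearly to the radius term gives $\xi_2=2.4\times10^{-3}$.

**Linear isotope dependence.** Let $\lambda=-d\ln t/dN$. The radii contribute $1.1\times10^{-3}$ to $\lambda$. The quadrupole $\beta^2$ falls by about 0.003 per neutron toward $N=82$ [15], which raises $\lambda$ to about $2\times10^{-3}$. The cancellation conditions are then

$$f_n=-54\,\kappa\,t_{\rm Xe}\lambda,\qquad f_p=\kappa\big[t_{\rm Xe}(1+\lambda\bar N)+p_{\rm Xe}\big],\tag{14}$$

up to small shifts that center the cancellation in the range of $q^2$. Thus $f_n/f_p$ lies between about $-0.05$ and $-0.09$, far from the IVDM value of $-0.70$.

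A linear term reappears away from the center of the range, because the mean square radii depend on $N$. It has three sources:

- The proton term has weight about 1.2 and slope 0.025 fm$^2$ per neutron.
- The second-order term has weight one and a similar slope.
- The neutron term has weight $\lambda\bar N\lesssim0.15$ and slope about 0.2 fm$^2$ per neutron.

These partly cancel. Adding their magnitudes instead gives about 0.1 fm$^2$, so

$$\xi_1\lesssim s_N\,\frac{q_{\max}^2}{12}\,(0.1\ \text{fm}^2)<8\times10^{-4}.$$

**Other channels.** Only $^{131}$Xe has a static quadrupole moment, $|Q|\approx11.5$ fm$^2$. For spin $3/2$, its rms amplitude relative to the charge monopole is $q^2|Q|/6Z$. Including the abundance and the weight 1.2 gives $\xi_Q\lesssim8\times10^{-4}$ at $q_{\max}$. The second-order term cancels part of this, and we ignore that reduction.

The remaining effects are small:

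- Magnetic terms in $\mathcal O_D$ have relative amplitudes of order $10^{-5}$ or less.
- The available kinetic energy, 27 keV, is below the lowest xenon excitation at 40 keV.
- Dark matter recoil in the intermediate state corrects Eq. (8) by about $m_V^2/2\mu_A\delta\approx2\%$.
- Dark Higgs exchange corrects it by $2\delta^2/m_h^2$, which is 2% for $m_h=300$ MeV.

The last two are smooth in $N$ and $q^2$, and are absorbed by the three parameters already fixed.

Combining the four terms of Eq. (11), we find

$$\xi\lesssim\sqrt{1.2^2+0.8^2+2.4^2+0.8^2}\times10^{-3}\approx3\times10^{-3}\tag{15}$$

at all accessible recoil energies.

### C. Multiple Experiments

For another target, Eqs. (9) and (14) give

$$\mathcal M(0)=\kappa Zt_{\rm Xe}\Big[1-\frac t{t_{\rm Xe}}+\lambda\Big(\bar N-\frac{54N}{Z}\Big)\Big]+\kappa Z(p_{\rm Xe}-p).$$

The $\lambda$ term is small and positive for the targets considered here. We drop it, along with the small difference in $p$. The ratio $\mathcal M(q)/F(q)$ varies by only a few percent, so these targets see an ordinary spin-independent spectrum. Equations (2) and (11) then imply

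$$R[Z,\mathrm{Xe}]\gtrsim\left[\frac{Z/A}{0.411}\Big(1-\frac t{t_{\rm Xe}}\Big)\frac{0.85}{\xi}\right]^2,\tag{16}$$

where 0.411 is $Z/A$ for xenon. The results are shown in Table II.

**Table II.** $R[Z,\mathrm{Xe}]$ for $m_X=8$ GeV, $a_{\rm Xe}=3$ and $\xi=3\times10^{-3}$, compared with its maximum over all additive couplings. Silicon and germanium have their natural compositions.

| Target | $r$ (fm) | $a$ | $t$ | Isotope limit | This model |
|---|---|---|---|---|---|
| F | 2.898 | 1.82 | 1.75 | 88 | $4.0\times10^4$ |
| Si | 3.122 | 1.96 | 2.44 | 170 | $2.5\times10^4$ |
| Ar | 3.427 | 2.15 | 2.72 | 35 | $1.5\times10^4$ |
| Ge | 4.063 | 2.55 | 3.64 | 22 | $3.6\times10^3$ |

A single choice of parameters exceeds the isotope limit for all four targets, by factors of about 150–450. Without the allowances in $\xi_0$ and $\xi_2$, we would have $\xi\approx1.3\times10^{-3}$, and the entries would be five times larger.

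Unlike Eqs. (4) and (6), these numbers are estimates within a nuclear model, and $\xi$ is their main uncertainty. The margin is wide, however. To bring any entry down to the isotope limit would require $\xi\gtrsim0.036$, about eighty times the irregularity implied by the measured radii.

The price is finer tuning. IVDM fixes one ratio to a few percent. Here $f_p/\kappa$ must be fixed to about 0.1% and $m_V$ to a few percent. The choice of $f_n$ is mild: setting $f_n=0$, as for a second and heavier dark photon, lowers $R$ by a factor of four or less.

The model can also be mistaken for IVDM. It predicts $R[\mathrm{Si},\mathrm{Ge}]\approx7$, which an additive fit would read as $f_n/f_p\approx-0.69$. That fit would overestimate the xenon rate by a factor of about 150 or more, so a null result in xenon would appear to refute two real signals. Argon resolves the ambiguity, since $R[\mathrm{Si},\mathrm{Ar}]$ is 1.6 here and 4.6 in the additive fit.

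### D. Astrophysical and Collider Probes

As a benchmark, take $m_V=100$ MeV, $\epsilon=5\times10^{-4}$, $\alpha_D=0.005$ and $\delta=30$ MeV. Then $y\approx0.1$, $\kappa\approx2\times10^{-8}$ GeV$^{-2}$ and $f_p\approx(3\text{ TeV})^{-2}$. The reported cross sections would be

$$\sigma_N^{\rm F,\,Si,\,Ar,\,Ge}\approx(6,\ 4,\ 2,\ 0.6)\times10^{-44}\text{ cm}^2,\qquad \sigma_N^{\rm Xe}\lesssim1.5\times10^{-48}\text{ cm}^2 .$$

All of them scale as $(\epsilon^2\alpha_D/\delta)^2$. As this factor is raised, the direct argon and fluorine limits [16] are reached before the xenon limit.

The annihilation $X\bar X\to A'A'$ has $\sigma v\approx\pi\alpha_D^2/m_X^2\approx10^{-23}$ cm$^3$/s, several hundred times the thermal value. The antiparticle density is therefore exponentially depleted [17]. This is essential, because $\mathcal O_D$ changes sign for antiparticles and their amplitude does not cancel. It also removes the dwarf spheroidal bounds that constrain the Dirac model of Ref. [4]. The heavier fermion decays to $Xe^+e^-$ long before nucleosynthesis.

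Monojet rates depend on the origin of $\mathcal O_D$, and are suppressed if its mediator is light [4].

The most direct test is the dark photon, whose mass is tied to the size of the xenon nucleus. It decays promptly to $e^+e^-$. The benchmark mixing lies below the NA48/2 and BaBar limits, which are near $10^{-3}$, and above the region excluded by searches for long-lived particles [18].

## IV. Conclusions

The isotope limit on xenophobia is a property of additive amplitudes. One non-additive term changes it to Eq. (4), and Eq. (6) shows that coherent elastic scattering in general has no such limit. In a dark photon model at 8 GeV, we estimate that the limit is exceeded by more than two orders of magnitude for fluorine, silicon, argon and germanium at once.

This changes what a null result in xenon implies. For additive couplings, a xenon bound of $10^{-46}$ cm$^2$ restricts germanium to $2\times10^{-45}$ cm$^2$ and silicon to $2\times10^{-44}$ cm$^2$. In our model, the same bound allows at least about $4\times10^{-43}$ and $2\times10^{-42}$ cm$^2$.

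We do not propose to revive the CoGeNT or CDMS-Si excesses, which are also constrained by targets other than xenon. The explicit model is specific to light dark matter, since $\xi_0$ grows as $\mu_A^4$. A many-body calculation of Eq. (8) along the xenon chain would replace our allowances and sharpen the preferred dark photon mass. Whether a viable model can achieve the same suppression for heavy dark matter remains open.
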